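# Sharpness for planar 𝒰-bootstrap percolation and a half-space formula for the critical probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartarsky expressed the exponential-decay threshold $\tilde q_c$ of two-dimensional $\mathcal U$-bootstrap percolation through "critical densities", defined as limits over cones. We show that these limits equal the thresholds of exact half-spaces, and we extend his formula to all convex cones and all dimensions. We also prove his conjecture $q_c=\tilde q_c$ for two-dimensional families satisfying a local non-crossing condition. This covers directed triangular bootstrap percolation and answers Schonmann's 1992 question on nearest-neighbour rules in the plane.

## 1. Introduction

### 1.1 Setting

An update family $\mathcal U$ is a finite collection of finite non-empty subsets of $\mathbb Z^d\setminus\{0\}$, called *rules*. A set $C\subset\mathbb Z^d$ is *closed* if $x\in C$ whenever $x+U\subset C$ for some rule $U$. We write $[S]$ for the smallest closed set containing $S\cap\mathbb Z^d$. Under $\mathbb P_q$, the set $A$ of initially infected sites contains each site independently with probability $q$.

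Let $|\cdot|$ be the Euclidean norm, $B_n=[-n,n]^d\cap\mathbb Z^d$ for real $n$, and $\mathbb H_u=\{x:\langle x,u\rangle<0\}$ for $u\in S^{d-1}$. As in [H1], we assume throughout that **some rule $U_0$ lies in an open half-space**. The other families are trivial, with critical probability $1$ [BBPS, BBMS].

For $V\subset\mathbb R^d$ put
$$\theta_n^V(q)=\mathbb P_q\big(0\notin[(A\cup V)\cap B_n]\big),\qquad D(V)=\inf\Big\{q:\sum_n n^{d-1}\theta^V_n(q)<\infty\Big\}.$$
The two critical probabilities are
$$q_c=\inf\{q:\mathbb P_q([A]=\mathbb Z^d)=1\}\quad\text{and}\quad \tilde q_c=D(\varnothing)\ge q_c .$$

### 1.2 Previous results

For $d=2$, Hartarsky defines $d_u^\theta=D(\mathbb H_u\cap\mathbb H_{u+\theta})$, $d_u^\pm=\lim_{\theta\to0\pm}d_u^\theta$ and $d_u=\max(d_u^+,d_u^-)$. His main theorem [H1, Theorem 3.1] is
$$\tilde q_c=\sup_{u\in S^1}d_u=\inf_{H}\,\sup_{u\in H}d_u, \tag{1}$$
where $H$ ranges over closed semicircles. He asks whether the limits are necessary, and what continuity $d_u^\theta$ has [H1, Question 8.2].

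He also conjectures that $q_c=\tilde q_c$ [H1, Conjecture 8.1], so that (1) would describe the true critical probability. To my knowledge, the known cases with $0<q_c<1$ are:

- the Spiral model [TB];
- families whose rules *all* lie in one open half-space [H2], which extends the sharpness of oriented percolation [AB, M];
- families that reduce directly to these, such as bidirectional oriented percolation.

The case of nearest-neighbour rules is a question of Schonmann [S], recorded as open in [H2]. The results above also miss the benchmark model of [BBPS], directed triangular bootstrap percolation (DTBP). Its rules are the two-element subsets of $\{(1,0),(0,1),(-1,-1)\}$.

### 1.3 New results

Let $h(u)=D(\mathbb H_u)$ be the threshold for an exact half-space.

**Theorem 1.** *Let $d\ge2$. The function $h$ is upper semicontinuous, and:*

*(a) $D(V)=\max\{h(u):V\subset\mathbb H_u\}$ for every non-empty open convex cone $V\ne\mathbb R^d$;*

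*(b) $\tilde q_c=\max_{u\in H}h(u)$ for every closed hemisphere $H\subset S^{d-1}$.*

In the plane this says that
$$d_u^\theta=\max_{v\in[u,u+\theta]}h(v)\quad(0\le\theta\le\pi),\qquad d_u^+=d_u^-=d_u=h(u).$$
So the limits are never necessary, and (1) is the case $d=2$, $\theta=\pi$.

In general $h$ is not continuous. For the single rule $\{e_1,e_2,e_3\}$ in $\mathbb Z^3$, it vanishes on the open negative octant. But $h(-e_3)>0$, by oriented percolation of healthy sites in the plane $x_3=0$.

Now let $d=2$. For $S\subset\mathbb Z^2$, let $\Gamma(S)$ be the union of the closed segments $[z,z+v]$ with $v\in U_0$ and $z,z+v\in\mathbb Z^2\setminus S$. The set $\Omega(S)=\mathbb R^2\setminus\Gamma(S)$ is open and increases with $S$.

**Definition.** The family $\mathcal U$ is *planar* if $U_0$ can be chosen so that, for every rule $U$, the set $U\cup\{0\}$ lies in a single component of $\Omega(U\cup\{0\})$.

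**Theorem 2.** *Every planar family satisfies $q_c=\tilde q_c$.*

A family is planar if every $U\cup\{0\}$ is connected in a graph whose edges cannot cross the steps of $U_0$. This holds in each of the following cases, with no bound on the range of the other rules.

| Every $U\cup\{0\}$ is connected in | $U_0$ is contained in | Examples |
|---|---|---|
| the square lattice | $\{-1,0,1\}^2$ | all nearest-neighbour families; Spiral |
| the triangular lattice | $\{\pm e_1,\pm e_2,\pm(e_1+e_2)\}$ | all families on these six neighbours; DTBP |
| the eight-neighbour lattice | $\{\pm e_1,\pm e_2\}$ | all eight-neighbour families containing the rule $\{e_1,e_2\}$ |

**Corollary 3.** *For a planar family, $q_c=\max_{u\in H}h(u)$ for every closed semicircle $H$. For every $q>q_c$, the infection time of the origin has an exponential tail, and the associated kinetically constrained model has a positive spectral gap.*

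The last two assertions follow from Theorem 2 because they are proved for $q>\tilde q_c$ in [H1, Remark 4.8 and Theorem 3.7].

We do not prove $q_c=\tilde q_c$ for non-planar families or for $d\ge3$.

## 2. A finite-size criterion

The following is a standard renormalisation, as in [H1].

**Lemma 4.** *If $\limsup_n\mathbb P_q(B_n\subset[A\cap B_{Ln}])=1$ for some fixed $L$, then $\theta_m^\varnothing(q)$ decays exponentially in $m$. In particular $q\ge\tilde q_c$.*

*Proof.* Fix a large integer $n$ for which the probability is at least $1-\delta$ and $U_0\subset B_n$. Call $y\in\mathbb Z^d$ *bad* if $ny+B_n\not\subset[A\cap(ny+B_{Ln})]$.

Suppose $0\notin[A\cap B_m]$. Since this set is closed, its complement contains an infinite path from $0$ with steps in $U_0$. The path tends to infinity because $U_0$ lies in an open half-space. Divide it by $n$, round to the lattice and erase loops. This gives a self-avoiding path from $0$, with steps in $B_2$, of $k=\lfloor(m/n-L)/2\rfloor$ bad points.

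There are at most $5^{dk}$ such paths. Each contains at least $k/(4L+1)^d$ points at mutual sup-distance greater than $2L$, and these are bad independently. Taking $\delta$ small completes the proof. ∎

If $q>\tilde q_c$, then $\theta_n^\varnothing(q)=o(n^{-d})$ by monotonicity in $n$, so the hypothesis holds with $L=2$. Thus $\tilde q_c$ is the threshold for exponential decay in every dimension.

## 3. Proof of Theorem 1

Fix $q\in(0,1)$ and define
$$G_n(V)=\{x\in\mathbb Z^d: x\notin[(A\cup(x+V))\cap(x+B_n)]\}.$$
This set decreases as $n$ or $V$ grows. The event $x\in G_n(V)$ depends only on $A\cap(x+B_n)$ and has probability $\theta_n^V$. We will use the following step principle.

> **(S)** Let $F$ be the complement of a closed set. Suppose $y\in F$, $F\cap A\cap(y+B_m)=\varnothing$ and $y\notin G_m(V)$. Then $y+w\in F$ for some $w\in V\cap B_m$.

Otherwise the closed set would contain $(A\cup(y+V))\cap(y+B_m)$, and hence $y$.

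Call $V$ *good* if $\theta_n^V(q)=O(n^{-d-\kappa})$ for some $\kappa>0$. If $V$ is good, then $D(V)\le q$.

Conversely, $V$ is good if $D(V)<q$. Indeed, for an increasing event $E$ depending on finitely many sites, $\log\mathbb P_p(E)/\log p$ is non-increasing in $p$ [G, Theorem 2.38]. Apply this to the healthy sites, with $D(V)<q_0<q$. It gives
$$\theta_n^V(q)\le\theta_n^V(q_0)^\beta=O(n^{-d\beta}),\qquad \beta=\frac{\log(1-q)}{\log(1-q_0)}>1 .$$

### 3.1 Reversing the union bound

**Lemma 5.** *If $\mathbb P_q(G_n(V)\cap B_n\neq\varnothing)=O(n^{-c})$ for some $c>0$, then $V$ is good.*

*Proof.* Write $G_n=G_n(V)$. Choose $\gamma\in(0,1)$ with $d(1-\gamma)\le c\gamma/2$, and then an integer $J$ with $d\gamma^J\le c/2$. Put $n_j=n^{\gamma^j}$. For $j<J$, call a site $y$ *$j$-crowded* if $G_{n_{j+1}}\cap(y+B_{n_j})$ contains $T$ points at mutual sup-distance greater than $6n_{j+1}$. The constant $T$ is chosen below.

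The box $y+B_{n_j}$ is covered by $O((n_j/n_{j+1})^d)=O(n_{j+1}^{c/2})$ translates of $B_{n_{j+1}}$. If $y$ is $j$-crowded, then $G_{n_{j+1}}$ meets $T$ of these translates whose centres are more than $4n_{j+1}$ apart. These $T$ events are independent, so $y$ is $j$-crowded with probability $O(n_{j+1}^{-cT/2})$. Fix $T$ so large that, with probability $1-O(n^{-d-c})$, no site of $B_n$ is $j$-crowded for any $j<J$.

On this event, for each $j\le J$, the set $G_n\cap B_n$ is covered by $O(1)$ translates of $B_{n_j}$ centred in $B_n$. This follows by induction on $j$: in each box take a maximal $6n_{j+1}$-separated subset of $G_n\subset G_{n_{j+1}}$, which has fewer than $T$ points. Taking $j=J$ gives $|G_n\cap B_n|=O(n^{c/2})$. Therefore
$$|B_n|\,\theta_n^V=\mathbb E_q|G_n\cap B_n|\le O(n^{c/2})\,O(n^{-c})+|B_n|\,O(n^{-d-c})=O(n^{-c/2}).\qquad∎$$

### 3.2 From half-spaces to cones

For $0<s<1$, let $V_{u,s}=\{x:\langle x,u\rangle<-s|x|\}$. This is a convex cone inside $\mathbb H_u$.

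**Lemma 6.** *If $\mathbb H_u$ is good, then $V_{u,s}$ is good for some $s>0$.*

*Proof.* Let $\theta_n^{\mathbb H_u}=O(n^{-d-\kappa})$. Choose $\gamma>0$ with $2d\gamma-\kappa<-(1+\gamma)\kappa/2$; in particular $d\gamma<\kappa/4$. Take $n_0$ large, and then $s_0>0$ so small that $V_{u,s_0}\cap B_{n_0}=\mathbb H_u\cap B_{n_0}$. Set
$$n_{k+1}=n_k^{1+\gamma},\qquad s_{k+1}=s_k\big(1-14\sqrt d\,n_k^{-\gamma}\big),\qquad p_k=\mathbb P_q\big(G_{n_k}(V_{u,s_k})\cap B_{n_k}\ne\varnothing\big).$$
Then $s_k$ decreases to some $s>0$. We show by induction that $p_k\le n_k^{-\kappa/2}$. For $k=0$ this is the union bound.

Write $m=n_k$ and $n=n_{k+1}$. Suppose that

1. $G_m(\mathbb H_u)\cap B_{2n}=\varnothing$, and
2. $Y=G_m(V_{u,s_k})\cap B_{2n}$ has sup-diameter at most $6m$.

We claim that no $x\in B_n$ belongs to $G_n(V_{u,s_{k+1}})$. Suppose $x$ does. Let $F\ni x$ be the complement of $[(A\cup(x+V_{u,s_{k+1}}))\cap(x+B_n)]$.

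By (S), we can walk in $F$ from $x$, taking steps in $\mathbb H_u\cap B_m$ from sites of $Y$ and steps in $V_{u,s_k}\cap B_m$ from other sites. Since $\langle\cdot,u\rangle$ strictly decreases, the walk leaves $x+B_{n-m}$. Stop it at the first site $y$ outside, so that $y\in x+B_n$ and $|y-x|\ge n/2$.

Let $w$ be the sum of the steps from the first visit to $Y$ up to and including the last step taken from $Y$. If there are none, put $w=0$. Then $w\in B_{7m}$ and $\langle w,u\rangle\le0$. Some other steps remain, since $n-m>7m$, and they sum to a vector $v\in V_{u,s_k}$. Hence
$$\langle y-x,u\rangle<-s_k|v|\le-s_k\big(|y-x|-7\sqrt d\,m\big)\le-s_{k+1}|y-x| .$$
So $y\in x+V_{u,s_{k+1}}$, contradicting $y\in F$. This proves the claim.

Condition 1 fails with probability at most $Cm^{d\gamma-\kappa}$. By independence, as in Lemma 5, condition 2 fails with probability at most $Cm^{2d\gamma}p_k^2$. The constant $C$ does not depend on $n_0$ or $k$. Thus $p_{k+1}\le2Cm^{2d\gamma-\kappa}\le n^{-\kappa/2}$, completing the induction.

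Finally, for any $n\in[n_k,n_{k+1}]$,
$$\mathbb P_q(G_n(V_{u,s})\cap B_n\neq\varnothing)=O(n_k^{d\gamma}p_k)=O\big(n^{-\kappa/(4+4\gamma)}\big),$$
and Lemma 5 applies. ∎

If $|u'-u|\le s/2$, then $V_{u,s}\subset V_{u',s/2}\subset\mathbb H_{u'}$. So $h(u)<q$ implies $h\le q$ near $u$, and $h$ is upper semicontinuous.

The same inclusion gives a uniform statement. Let $I\subset S^{d-1}$ be compact, with $\max_Ih<q$. By compactness, there are $s\in(0,1)$ and finitely many good cones such that $V_{u,s}$ contains one of them whenever $\operatorname{dist}(u,I)\le2s$. Let $G_m^*$ be the union of the sets $G_m(\cdot)$ over these cones. Then, for some $\kappa>0$,
$$\mathbb P_q(y\in G^*_m)=O(m^{-d-\kappa}),\qquad G_m(V_{u,s})\subset G_m^*\ \text{ if }\operatorname{dist}(u,I)\le 2s. \tag{2}$$
Expanding the square also shows that
$$|ru+w|\le r-s|w|/2\qquad\text{if } w\in V_{u,s}\text{ and }|w|\le sr. \tag{3}$$

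### 3.3 Proof of (a)

Since $V$ is open, the set $I=\{u:V\subset\mathbb H_u\}$ consists of the unit vectors $u$ with $\langle\cdot,u\rangle\le0$ on $\overline V$. It is compact and non-empty. Clearly $D(V)\ge\max_Ih$.

Let $q>\max_Ih$. Put $m=n^{1-\gamma}$, where $\gamma>0$ satisfies $(1-\gamma)(d+\kappa)>d$. By (2), $G_m^*\cap B_{2n}=\varnothing$ with probability $1-O(n^{-c})$ for some $c>0$. We show that, for large $n$, this forces $G_n(V)\cap B_n=\varnothing$. Lemma 5 then gives $D(V)\le q$.

Suppose $x\in G_n(V)\cap B_n$, and let $F\ni x$ be the complement of $[(A\cup(x+V))\cap(x+B_n)]$. Fix $e$ such that the closed unit ball around $e$ lies in $V$. Set
$$r=\sqrt d\,m/s,\qquad Z=x+re+\overline V,\qquad \phi=\operatorname{dist}(\cdot,Z).$$
Then $\phi(x)\le r|e|$, and $\{\phi\le r\}\subset x+V$.

If $y\in F\cap(x+B_{n-m})$, then $\phi(y)>r$. The unit vector $u$ pointing to $y$ from its nearest point in $Z$ belongs to $I$. By (S), (2) and (3), there is a step $w\neq 0$ with $y+w\in F$ and $\phi(y+w)\le\phi(y)-s|w|/2$.

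Iterate this from $x$. The total length of the steps is at most $2r|e|/s<n-m$, so the walk stays in $x+B_{n-m}$ and continues forever. This is impossible, since each step has length at least $1$. ∎

### 3.4 Proof of (b)

We use sprinkling and a growing droplet, as in [H1]. Let $H=\{u:\langle u,e\rangle\ge0\}$ with $|e|=1$. Clearly $\tilde q_c\ge\max_Hh$. Let $\max_Hh<q<q'<1$ and apply (2) with $I=H$. Realise $\mathbb P_{q'}$ as the law of $A\cup A'$, where $A$ has law $\mathbb P_q$ and $A'$ is an independent Bernoulli set of positive density.

Put $b=s^2/(2\sqrt d)$ and fix a large $r$. For a site $z$, let $\mathcal E_z$ be the event that $y\notin G^*_{b|y-z|}$ for all sites $y$ with $|y-z|>r$. It depends only on $A$, and has probability $1-O(r^{-\kappa})$ by (2).

Let $T=2\sqrt d\,n/s$. With probability tending to $1$ as $n\to\infty$, there is a site $z$ with $|z+Te|\le\sqrt d\,n$ such that $A'$ contains every site within distance $r$ of $z$. Choose such a $z$ using $A'$ only, and suppose $\mathcal E_z$ holds.

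Let $K_t$ be the closed ball with centre $z+te$ and radius $st$, so that $B_n\subset K_T$. Let $F$ be the complement of $[(A\cup A')\cap B_{5T}]$. We claim that $F\cap K_T=\varnothing$.

If not, take the least $t\in[0,T]$ for which $K_t$ contains a site $y\in F$. Then $|y|\le4T$ and $r<|y-z|\le2t$, so $t>0$. By minimality, $F$ misses the interior of $K_t$, and $y=z+te+stu$ for a unit vector $u$.

The function $\tau\mapsto|y-z-\tau e|-s\tau$ is positive on $[0,t)$ and vanishes at $t$. Its derivative at $t$ is $-\langle u,e\rangle-s$. Hence $\langle u,e\rangle\ge-s$, and so $\operatorname{dist}(u,H)\le2s$. Now (S), with $m=b|y-z|\le T$, gives $w\in V_{u,s}$ with $y+w\in F$ and $|w|\le s^2t$. By (3), $y+w$ lies in the interior of $K_t$, a contradiction.

Letting $n\to\infty$ and then $r\to\infty$ gives $\mathbb P_{q'}(B_n\subset[A\cap B_{5T}])\to1$. Since $T/n$ is constant, Lemma 4 yields $q'\ge\tilde q_c$. ∎

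## 4. Proof of Theorem 2

We first find long curves that healthy paths cannot cross, with at least inverse-polylogarithmic probability. These curves may be almost straight, and the model has no rotation or reflection symmetry. We show that they still give a horizontal crossing of a sheared rectangle, and a vertical crossing of a narrower rectangle that is taller by a constant. After increasing $q$ slightly, we amplify this constant margin until we can build circuits.

### 4.1 A sharp threshold up to translations

Using translates to obtain a sharp threshold is an idea from [FK, BR]; see also [DRT]. We need a version that does not depend on the size of the event's support. We obtain it with the averaging trick of [BKS]. Write $E+z$ for the translate of an event $E$ by $z$.

**Lemma 7.** *Let $0<q<q'<1$. There are $c\in(0,1/4]$ and $M_0$, depending only on $q$ and $q'$, with the following property. For every integer $M\ge M_0$, every $v\in\mathbb Z^2\setminus\{0\}$ and every increasing event $E$ depending on finitely many sites,*
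$$\mathbb P_q(E)\ge M^{-c}\quad\Longrightarrow\quad\mathbb P_{q'}\Big(\bigcup_{|j|\le M}(E+jv)\Big)\ge1-M^{-c}.$$

*Proof.* Let $\nabla_zf=f(A\cup\{z\})-f(A\setminus\{z\})$. Talagrand's inequality [T, Theorem 1.5] gives a constant $C_0$ such that, under $\mathbb P_t$ for any $t\in[q,q']$, every function $f$ of finitely many sites satisfies
$$\operatorname{Var}f\le C_0\sum_z\frac{\|\nabla_zf\|_2^2}{\log(e\|\nabla_zf\|_2/\|\nabla_zf\|_1)} .$$
If $0\le f\le1$, then $\|\nabla_zf\|_2^2\le\|\nabla_zf\|_1$. Since $b\mapsto b^2/\log(eb/a)$ increases for $b\ge a$, we get
$$\operatorname{Var}f\le \frac{2C_0\sum_z\|\nabla_zf\|_1}{\log(1/\max_z\|\nabla_zf\|_1)}. \tag{4}$$

Put $\varepsilon=q'-q$, $m=\lfloor\sqrt M\rfloor$, $E_k=\bigcup_{|j|\le k}(E+jv)$ and $p_k(t)=\mathbb P_t(E_k)$. Suppose the implication fails. Then $M^{-c}\le p_k(t)\le1-M^{-c}$ for all $k\le M$ and $t\in[q,q']$.

Among $k=m,3m,5m,\dots$ with $k\le M-m$, some $k$ satisfies $\int_q^{q'}(p_{k+m}-p_{k-m})\,dt\le3\varepsilon/\sqrt M$. Also $\int_q^{q'}p_k'\,dt\le1$. So, on a set of $t$ of measure at least $\varepsilon/2$,
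$$p_{k+m}-p_{k-m}\le12/\sqrt M\qquad\text{and}\qquad p_k'\le4/\varepsilon .$$

Fix such a $t$ and let $f=\frac1m\sum_{i=1}^m\mathbf 1_{E_k+iv}$. This function has mean $p_k$, equals $1$ on $E_{k-m}$, and vanishes outside $E_{k+m}$. For large $M$, therefore,
$$\operatorname{Var}f=p_k(1-p_k)-\mathbb E_t[f(1-f)]\ge p_k(1-p_k)-12/\sqrt M\ge p_k(1-p_k)/2 .$$
By Russo's formula and translation invariance, $\sum_z\|\nabla_zf\|_1=p_k'$ and $\|\nabla_zf\|_1\le p_k'/m\le M^{-1/3}$. So (4) gives
$$\frac{d}{dt}\log\frac{p_k}{1-p_k}\ge\frac{\log M}{12C_0}.$$
The derivative is non-negative for all other $t$. Integrating gives $2c\log M\ge\varepsilon\log M/(24C_0)$, which is false if $c<\varepsilon/(48C_0)$. ∎

Let $\mathcal U$ be planar and fix $q_c<q<q'<1$. It suffices to prove $q'\ge\tilde q_c$. Take $c$ from Lemma 7 and set $\eta=c/80$. Implied constants may depend on $\mathcal U,q,q'$, but not on the large integer $N$ introduced below. All curves are polygonal.

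### 4.2 Long barriers

For $\Lambda\subset\mathbb Z^2$, a *$\Lambda$-barrier* is a curve contained in $\Omega([A\cap\Lambda])$. For a given curve, being a $\Lambda$-barrier is an increasing event determined by $A\cap\Lambda$. It is preserved when $\Lambda$ is enlarged.

A *tile* is a lattice translate of $U\cup\{0\}$ for a rule $U$. A finite set $K$ is *linked* if any two of its points are joined by a sequence in which consecutive points lie in a common tile contained in $K$. By planarity, any two distinct points of a linked set $K$ are joined by a curve in $\Omega(K)$ that stays within bounded distance of $K$. This is our only use of planarity.

In the spirit of [AL], call $K$ *spanned* if it is linked and $K\subset[A\cap K]$. Every $z\in[A]$ lies in a spanned set $K_z$, by induction on its infection time. Take $K_z=\{z\}$ if $z\in A$. If $z$ is infected by the rule $U$, take $K_z=\{z\}\cup\bigcup_{z'\in z+U}K_{z'}$.

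Almost surely $[A]=\mathbb Z^2$. For $v\in U_0$, the union $P$ of the tiles $jv+(U_0\cup\{0\})$, $0\le j\le J$, is linked, and so $\bigcup_{z\in P}K_z$ is spanned. Hence $0$ almost surely lies in arbitrarily large spanned sets.

Choose two linearly independent primitive integer linear forms $\lambda_1,\lambda_2$ that are negative on $U_0$. By the Borel–Cantelli lemma, for infinitely many $k$, with probability at least $k^{-2}$ there is a spanned set $K\ni0$ with
$$2^k\le\max_{z\in K}\max(|\lambda_1(z)|,|\lambda_2(z)|)<2^{k+1}.$$
For one of the two forms and infinitely many $k$, this form attains the maximum with at least half that probability. Make it the first coordinate by a map in $GL_2(\mathbb Z)$; this changes neither $q_c$ nor $\tilde q_c$. From now on points are written $(x,y)$.

We have shown the following, for some $a>0$ and infinitely many $N$. With probability at least $(\log N)^{-3}$, a $B_N$-barrier in $[-N,N]^2$ joins $0$ to $\{|x|=aN\}$.

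Every site outside a closed set has a $U_0$-step to another such site. This gives:

> **(F)** If $C$ is closed, then $\mathbb Z^2\setminus C\subset\Gamma(C)$. From each point of $\Gamma(C)$ starts a curve in $\Gamma(C)$ along which $x$ strictly decreases to $-\infty$.

Suppose a barrier in $\{x\le t\}$ joins two points of the line $x=t$. Then the vertical segment between them is also a barrier. Otherwise a curve as in (F), started on that segment, would separate the two points in $\{x\le t\}$.

Cut our barrier at a point where $x$ takes its maximum $x^*$. Follow each half towards that point, and replace every excursion to the left of the running maximum of $x$ by a vertical segment. We may thus assume that $x$ is first non-decreasing and then non-increasing along the barrier.

After passing to a subsequence of $N$, one of the following cases has at least half the probability.

- $x^*\ge N^{1-2\eta}$. Put $m=N^{1-3\eta}$.
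- $x^*<N^{1-2\eta}$, so the barrier ends on $x=-aN$. Put $m=N^{1-2\eta}$ and reflect the model by $x\mapsto-x$.

The reflection is harmless: from (F) we will only need that the curves are unbounded.

An *arm* is a curve in $[-N,N]^2$ that starts at $0$ and has two parts. The first part, possibly trivial, stays in $\{-m\le x\le0\}$. Along the second, $x$ is non-decreasing from $0$ to $mN^\eta$. In both cases,
$$\mathbb P_q(\text{some arm is a }B_N\text{-barrier})\ge\tfrac12(\log N)^{-3}. \tag{5}$$

### 4.3 Crossings in two directions

In this subsection, "barrier" means $B_{O(N)}$-barrier. Call an increasing event *cheap* if its $\mathbb P_q$-probability is at least $(\log N)^{-O(1)}$. By the Harris inequality, the intersection of boundedly many translates of cheap events is cheap.

For each configuration $A\cap B_N$ in the event (5), select one such arm. Let $\mu$ be the conditional law of the selected arm. If a set of arms has $\mu$-measure at least $1/20$, then it is cheap for one of them to be a barrier.

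For an arm $\gamma$ and $4m\le\ell\le mN^\eta$, let $\gamma_\ell$ be its second part, stopped on first reaching $x=\ell$. For $\sigma\in\mathbb R$ define
$$X^\pm_{\ell,\sigma}(\gamma)=\max_{(x,y)\in\gamma_\ell}\pm(y-\sigma x).$$
Since $|y|\le N$,
$$\big|X^\pm_{\ell,\sigma}-\max(0,\mp\sigma\ell)\big|\le N. \tag{6}$$
Write $Q_\alpha(X)=\inf\{t:\mu(X\le t)\ge\alpha\}$ for the quantiles, and set
$$\rho(\ell)=\max\Big\{1,\ \sup_{\sigma,\pm}\big(Q_{0.9}(X^\pm_{\ell,\sigma})-Q_{0.1}(X^\pm_{\ell,\sigma})\big)\Big\}\in[1,2N].$$
The next lemma turns these fluctuations into a vertical connection.

**Lemma 8.** *There is an integer $k\in[\rho(\ell)/2,\rho(\ell)]$ such that it is cheap for $(0,0)$ and $(0,k)$ to be joined by a barrier in $\{-m\le x\le\ell\}$.*

*Proof.* If $\rho(\ell)\le2$, take $k=1$. The unit segment is a barrier whenever a fixed box around $0$ lies in $A$.

Otherwise take $k=\lceil\rho(\ell)\rceil-1$. Some $X=X^\pm_{\ell,\sigma}$ has $Q_{0.9}-Q_{0.1}>k$. We treat the sign $+$; the other sign is the same with up and down exchanged. Consider arms $\alpha_1,\dots,\alpha_4$ with
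$$X(\alpha_1)\le Q_{0.05}\le X(\alpha_2)\le Q_{0.1},\qquad Q_{0.9}\le X(\alpha_3)\le Q_{0.95}\le X(\alpha_4).$$
Each of the four conditions has $\mu$-measure at least $1/20$. So it is cheap that there are such arms for which
$$\beta_1=\alpha_1,\quad\beta_2=\alpha_2+(0,k),\quad\beta_3=\alpha_3,\quad\beta_4=\alpha_4+(0,k)$$
are all barriers. Stop them on reaching $x=\ell$. The maximum of $y-\sigma x$ over the second part of $\beta_i$ is strictly increasing in $i$.

Suppose $\beta_1\cup\beta_3$ and $\beta_2\cup\beta_4$ are disjoint. Of two disjoint left-to-right crossings of the slab $0\le x\le\ell$, the one that ends higher has the larger maximum of $y-\sigma x$. Applying this to $\beta_i$ and $\beta_{i+1}$ shows that the endpoints on $x=\ell$ occur in the order $1,2,3,4$. But two curves in $\{x\le\ell\}$ with interlaced endpoints on the boundary line must meet.

So the two unions intersect. Both are connected; one contains $(0,0)$ and the other $(0,k)$. ∎

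Once a slope $\sigma$ is fixed, *height* means $y-\sigma x$. An *$\ell\times w$ rectangle* means an axis-parallel rectangle in the coordinates $(x,y-\sigma x)$, of width $\ell$ and height $w$.

**Lemma 9.** *There are $\sigma\in\mathbb R$, $\ell\in[N^{1-3\eta},N]$ and $w\ge0$, with $|\sigma|\ell+w=O(N)$, and two deterministic rectangles within distance $O(N)$ of the origin, such that both of the following are cheap:*

- *a barrier crosses the first rectangle, of size $\ell\times w$, horizontally;*
- *a barrier crosses the second, of size $\frac56\ell\times(w+10)$, vertically.*

*Proof.* More than $\eta\log N+1$ of the numbers $4m(3/2)^j$, $j\ge0$, are at most $mN^\eta$. Since $1\le\rho(\cdot)\le2N$, two consecutive ones, $\ell_1$ and $\ell_2=\frac32\ell_1$, satisfy $\rho(\ell_2)\le e^{2/\eta}\rho(\ell_1)$. Put $\bar\rho=\max(\rho(\ell_1),\rho(\ell_2))$. Let $k$ be given by Lemma 8 at $\ell_1$, so that $\bar\rho=O(k)$.

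Write $X_i^\pm=X^\pm_{\ell_i,\sigma}$ and $t_i^\pm=Q_{0.9}(X_i^\pm)$. These quantiles are continuous in $\sigma$. By (6), the quantity $(t_2^--t_1^-)-(t_2^+-t_1^+)$ is within $4N$ of $\sigma(\ell_2-\ell_1)$. So we can choose $\sigma$, with $|\sigma|\ell_1\le8N$, such that
$$t_2^+-t_1^+=t_2^--t_1^-=:g .$$
Call an arm *typical* if $t_i^\pm-\bar\rho\le X_i^\pm\le t_i^\pm$ for $i=1,2$ and both signs. Each of these four conditions has $\mu$-measure at least $0.8$, so typical arms have measure at least $0.2$. For a typical arm, $\gamma_{\ell_i}$ crosses $[0,\ell_i]\times[-t_i^-,t_i^+]$ horizontally.

*Case 1: $g\ge\bar\rho+5$.* Take $\ell=\ell_1$ and $w=t_1^++t_1^-$. A typical arm has $X_2^\pm\ge t_1^\pm+5>X_1^\pm$. So the highest and lowest points of $\gamma_{\ell_2}$ both come after the end of $\gamma_{\ell_1}$. The piece between them contains a vertical crossing of
$$[\ell_1,\ell_2]\times[-t_1^--5,\ t_1^++5].$$
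This rectangle has height $w+10$ and width $\ell/2$, and we may widen it to $\frac56\ell$.

*Case 2: $g<\bar\rho+5$.* Take $\ell=\ell_2$ and $w=t_2^++t_2^-$. Choose an integer $J=O(1)$ with $Jk\ge4\bar\rho+20$. By Lemma 8 and Harris, it is cheap that all of the following barriers exist:

- a connection from $(0,jk)$ to $(0,(j+1)k)$ in $\{-m\le x\le\ell_1\}$, for each $0\le j<J$;
- a typical arm, and a typical arm translated by $(0,Jk)$, both stopped at $x=\ell_1$.

Their union is connected and lies in a slab of width $m+\ell_1\le\frac56\ell$. It reaches a height at most $-t_1^-+\bar\rho$ and a height at least $Jk+t_1^+-\bar\rho$. These two levels differ by $Jk+w-2g-2\bar\rho\ge w+10$. ∎

### 4.4 From a constant margin to circuits

Fix the data of Lemma 9, and put $W=w+4$ and $\delta=N^{-20\eta}$. From now on all probabilities are under $\mathbb P_{q'}$.

For a rectangle $R$, let $R^+$ be the set of sites within sup-distance $C_1N$ of $R$ in the coordinates $(x,y)$, where $C_1$ is a large constant. We say that $R$ is *crossed* if it is crossed by an $R^+$-barrier. Since $R'\subset R$ implies $(R')^+\subset R^+$, crossings of subrectangles can be glued into crossings of $R$.

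**Short crossings.** We claim that:

- **(H)** every $0.96\ell\times W$ rectangle is crossed horizontally with probability at least $1-\delta$;
- **(V)** for $0\le k\le1$, every $0.88\ell\times(W+k)$ rectangle is crossed vertically with probability at least $1-\delta$.

Let $M=\lfloor N^{1/3}\rfloor$, so that $M^{-c}\le\delta$. By Dirichlet's approximation theorem, there is $v=(v_1,v_2)\in\mathbb Z^2$ with $1\le v_1\le M$ and $|v_2-\sigma v_1|\le1/M$. For $|j|\le M$, translation by $jv$ changes $x$ by at most $N^{2/3}$ and height by at most $1$.

Given a target rectangle, translate the relevant rectangle of Lemma 9 by a lattice vector so that the two centres differ by at most $1$ in both $x$ and height. Cheap events have $\mathbb P_q$-probability at least $M^{-c}$, so Lemma 7 applies. With probability at least $1-\delta$, the crossing event occurs after a further translation by some $jv$ with $|j|\le M$.

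The centres then differ by at most $\ell/50$ in $x$ and at most $2$ in height. So the crossing contains a crossing of the target, because $1-\frac2{50}=0.96$, $\frac56+\frac2{50}<0.88$ and $w+10-4\ge W+1$. If $C_1$ is large, all the sites used lie within distance $C_1N$ of the target. This proves (H) and (V).

**Long horizontal crossings.** For $L\ge\ell$, cover an $L\times W$ rectangle by at most $15L/\ell$ subrectangles of size $0.96\ell\times W$, with consecutive ones overlapping in width at least $0.88\ell$. Apply (H) to each and (V) in each overlap. The rectangle is then crossed horizontally with probability at least $1-30\delta L/\ell$.

Set
$$\lambda=2\lceil\log_2N\rceil,\qquad L_i=3C_1N\lambda^i,\qquad J=\lceil N^\eta\rceil,\qquad I=\lceil2/\eta\rceil.$$
Since $I$ is a constant, $4L_{I+1}/\ell\le N^{4\eta}$ for large $N$. Hence, for $\ell\le L\le4L_{I+1}$,
$$\mathbb P_{q'}(\text{a given }L\times W\text{ rectangle is crossed horizontally})\ge1-N^{-15\eta}. \tag{7}$$

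**Tall vertical crossings.** We prove the following for $0\le i\le I$ and all real $k\in[0,J^i]$.

- **(a$_i$)** Every $L_i\times(W+k)$ rectangle is crossed vertically with probability at least $1/2$.
- **(b$_i$)** Every $L_{i+1}\times(W+k)$ rectangle is crossed vertically with probability at least $1-1/N$.

Statement (a$_0$) follows from (V).

To deduce (b$_i$) from (a$_i$), take $\lambda/2$ subrectangles of width $L_i$, separated by gaps of width $L_i>2C_1N$. Their crossing events are independent, so all of them fail with probability at most $2^{-\lambda/2}\le1/N$.

To deduce (a$_{i+1}$) from (b$_i$), consider a rectangle of width $L_{i+1}$ and height $W+Jk$, where $0\le k\le J^i$. Measure heights from its bottom side. In subrectangles of full width, require

- a vertical crossing of the heights $[jk,(j+1)k+W]$, for each $0\le j<J$;
- a horizontal crossing within the heights $[jk,jk+W]$, for each $1\le j<J$.

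The $j$th horizontal crossing meets vertical crossings $j-1$ and $j$, so together they cross the whole rectangle vertically. By (b$_i$) and (7), the failure probability is at most $J(N^{-1}+N^{-15\eta})\le1/2$. This completes the induction.

**Circuits.** Let $L=L_{I+1}$ and $T=(1+|\sigma|)L+W+1$. Since $|\sigma|=O(N^{3\eta})$, we have $W\le 2T\le N^2\le J^I$. By (b$_I$) and (7), with probability at least $1-4N^{-15\eta}$:

- $[-2L,-L]\times[-T,T]$ and $[L,2L]\times[-T,T]$ are crossed vertically;
- $[-2L,2L]\times[T-W,T]$ and $[-2L,2L]\times[-T,-T+W]$ are crossed horizontally.

These four crossings are $B_n$-barriers for a deterministic integer $n$ with $L\le n=O(N^{3\eta}L)$. Every unbounded curve starting in $B_{L/2}$ meets one of them. By (F), this forces $B_{L/2}\subset[A\cap B_n]$.

Cover $B_n$ by $O(N^{6\eta})$ translates of $B_{L/2}$ centred in $B_n$. The union bound gives
$$\mathbb P_{q'}\big(B_n\subset[A\cap B_{2n}]\big)\ge1-O(N^{-9\eta}).$$
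This holds for infinitely many $N$, so $q'\ge\tilde q_c$ by Lemma 4. Letting $q'\downarrow q_c$ proves Theorem 2. ∎

## References

- [AB] M. Aizenman, D. Barsky, Sharpness of the phase transition in percolation models, *Comm. Math. Phys.* 108 (1987).
- [AL] M. Aizenman, J. Lebowitz, Metastability effects in bootstrap percolation, *J. Phys. A* 21 (1988).
- [BBMS] P. Balister, B. Bollobás, R. Morris, P. Smith, Subcritical monotone cellular automata, arXiv:2203.01917.
- [BBPS] P. Balister, B. Bollobás, M. Przykucki, P. Smith, Subcritical $\mathcal U$-bootstrap percolation models have non-trivial phase transitions, *Trans. Amer. Math. Soc.* 368 (2016).
- [BKS] I. Benjamini, G. Kalai, O. Schramm, First passage percolation has sublinear distance variance, *Ann. Probab.* 31 (2003).
- [BR] B. Bollobás, O. Riordan, A short proof of the Harris–Kesten theorem, arXiv:math/0410359.
- [DRT] H. Duminil-Copin, A. Raoufi, V. Tassion, A new computation of the critical point for the planar random-cluster model with $q\ge1$, arXiv:1604.03702.
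- [FK] E. Friedgut, G. Kalai, Every monotone graph property has a sharp threshold, *Proc. Amer. Math. Soc.* 124 (1996).
- [G] G. Grimmett, *Percolation*, 2nd ed., Springer, 1999.
- [H1] I. Hartarsky, $\mathcal U$-bootstrap percolation: critical probability, exponential decay and applications, *Ann. Inst. H. Poincaré Probab. Statist.* 57 (2021); arXiv:1806.11405.
- [H2] I. Hartarsky, Bootstrap percolation, probabilistic cellular automata and sharpness, arXiv:2112.01778.
- [M] M. Menshikov, Coincidence of critical points in percolation problems, *Soviet Math. Dokl.* 33 (1986).
- [S] R. Schonmann, On the behavior of some cellular automata related to bootstrap percolation, *Ann. Probab.* 20 (1992).
- [T] M. Talagrand, On Russo's approximate zero-one law, *Ann. Probab.* 22 (1994).
- [TB] C. Toninelli, G. Biroli, A new class of cellular automata with a discontinuous glass transition, *J. Stat. Phys.* 130 (2008).
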